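# An Elementary Singular Perturbation Analysis of the Robertson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Robertson model is a standard stiff system from chemical kinetics. Baumgartner and Szmolyan treated it as a singular perturbation problem with two small parameters. They showed that parameter space splits into four regions, in each of which the solution approaches a singular orbit. Their proof uses Fenichel theory, center manifolds and a chart-by-chart study of three blown-up vector fields. We give a short proof based on one scalar equation and two explicit barriers, which work in all four regions at once. The estimates in blown-up space follow by changing coordinates and, in one region, by solving a linear equation. We also show that the logarithm in our error bound cannot be removed.

**Keywords:** Robertson model · Multi-parameter singular perturbation · Differential inequalities · Singular orbits

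**MSC:** 34E10 · 34E15 · 34A40 · 92E20

## 1 Introduction

The Robertson model [10] describes the reactions $X\to Y$, $2Y\to Y+Z$ and $Y+Z\to X+Z$ by the mass-action equations
$$\dot x=-k_1x+k_3yz,\qquad \dot y=k_1x-k_2y^2-k_3yz,\qquad \dot z=k_2y^2. \tag{1.1}$$
With $k_1=4\cdot10^{-2}$, $k_2=3\cdot10^7$ and $k_3=10^4$ it is a benchmark for stiff solvers [7]. If only $X$ is present initially, $y$ jumps to a small plateau value and then decays slowly.

The total concentration $c=x+y+z>0$ is conserved. With $\varepsilon_1=k_1/k_2$, $\varepsilon_2=k_3/k_2$ and the time $k_2t$, the model becomes
$$y'=\varepsilon_1(c-y-z)-y^2-\varepsilon_2yz,\qquad z'=y^2. \tag{1.2}$$
We study the orbit from $O=(0,0)$ to the equilibrium $Q=(0,c)$ as $(\varepsilon_1,\varepsilon_2)\to(0,0)$. For $\varepsilon_1=0$ the point $O$ is itself an equilibrium, so we take $\varepsilon_1>0$.

This double limit was analyzed by Baumgartner and Szmolyan [2]. They blow up parameter space twice and treat four regions separately, using Fenichel theory [6] and blow-ups in phase space [9]. The method has since been applied to a gene regulatory network [1]. We know of no other proof of their theorem. The regions, rescalings, blow-up maps and singular orbits below are all theirs, but we use none of their results.

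Our tool is Chaplygin's classical comparison argument, which appears in [8] as the method of fences and funnels. Barriers built from a reduced solution and a layer term are standard in singular perturbation theory [11]. In chemical kinetics, the closest precedents are the phase plane studies of the Michaelis–Menten and Lindemann mechanisms by Calder and Siegel [3, 4], and the estimates of Eilertsen, Schnell and Walcher [5]. What we add is a pair of barriers for (1.2) that needs no relation between $\varepsilon_1$ and $\varepsilon_2$.

Write $d_H$ for the Hausdorff distance, and put
$$\eta=\sqrt{\varepsilon_1}+\varepsilon_2,\qquad \ell=\eta\log(1/\eta).$$
The following is [2, Theorem 1.5] with explicit error estimates.

**Theorem 1.1.** *Let $c>0$, $\beta_1>0$ and $0<\beta_3<\beta_2$. There are $\delta,K>0$ such that the following holds in $D_\delta=\{\varepsilon_1>0,\ \varepsilon_2\ge0,\ \varepsilon_1^2+\varepsilon_2^2\le\delta\}$.*

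1. *The curves $C_1:\varepsilon_1=\beta_1\varepsilon_2$, $C_2:\varepsilon_1=\beta_2\varepsilon_2^2$ and $C_3:\varepsilon_1=\beta_3\varepsilon_2^2$ cut $D_\delta$ into four regions, called $B_{11},B_{12},B_2,B_3$ in counterclockwise order.*

2. *After a rescaling and, outside $B_2$, a blow-up, system (1.2) has its own slow-fast structure in each region. The singular perturbation parameter is $\sqrt{\varepsilon_1}$ in $B_{11}$ and $B_2$, $\varepsilon_1/\varepsilon_2$ in $B_{12}$, and $\varepsilon_2$ in $B_3$.*

3. *In each region a singular orbit $\gamma_0$ joins $O$ to $Q$. Outside $B_2$ it has a counterpart $\bar\gamma_0$ in blown-up space, which in $B_{11}$ contains a heteroclinic orbit on the blow-up sphere.*

4. *The solution starting at $O$ converges to $Q$. In the $(y/\sqrt{\varepsilon_1},z)$-plane, the closure $\gamma$ of its forward orbit satisfies*
$$d_H(\gamma,\gamma_0)\le K\ell\qquad\text{in all four regions.}$$
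*Its lift $\bar\gamma$ to blown-up space satisfies*
$$d_H(\bar\gamma,\bar\gamma_0)\le K\cdot\begin{cases}\varepsilon_1^{1/4}&\text{in }B_{11},\\ \varepsilon_1/\varepsilon_2+\ell&\text{in }B_{12},\\ \varepsilon_2\log(1/\varepsilon_2)&\text{in }B_3.\end{cases}$$

**Remark 1.2.** The main theorem of [2] does not specify the rates. The regional results [2, Theorems 3.2, 4.6, 4.10, 5.5] state errors that are linear in the singular perturbation parameter. Section 6 shows that these linear rates cannot hold: the square root in $B_{11}$ and the logarithm in the other regions are necessary.

The proof rests on one observation. Along the orbit, the cube of $y$ satisfies a scalar equation in $z$ whose right-hand side decreases in $y$. This monotonicity persists at the points where normal hyperbolicity is lost, so a comparison argument passes through them.

Section 2 describes the regions and their slow-fast structures. Section 3 contains the barriers and the estimate in the plane. Sections 4 and 5 transfer this estimate to blown-up space and complete the proof. Section 6, which the proof does not need, gives lower bounds.

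## 2 Structure of Parameter Space

From now on $K$ denotes positive constants that depend only on $c,\beta_1,\beta_2,\beta_3$. We take $\sqrt\delta<\beta_1/\beta_2$. Then $\beta_3\varepsilon_2^2<\beta_2\varepsilon_2^2<\beta_1\varepsilon_2$ for $0<\varepsilon_2\le\sqrt\delta$, so the three curves cut $D_\delta$ into four regions. Our estimates also hold on the curves bounding each region.

Put
$$r=\sqrt{\varepsilon_1},\qquad a=\varepsilon_2/r,\qquad u=y/r,$$
so that $\eta=(1+a)r$. After division of the vector field by $r$, system (1.2) reads
$$u'=F(u,z):=c-z-u^2-azu-ru,\qquad z'=ru^2. \tag{2.1}$$
For fixed $a$ this is a slow-fast system in standard form. The part of its critical manifold with $u\ge0$ and $0\le z\le c$ is the graph of
$$g(z)=\tfrac12\Big(\sqrt{a^2z^2+4(c-z)}-az\Big),\qquad g^2+azg=c-z. \tag{2.2}$$
Along it the layer problem has the eigenvalue $-\sqrt{a^2z^2+4(c-z)}$.

The layer flow $u'=c-u^2$ on $z=0$ leads from $O$ to $(\sqrt c,0)$. The reduced flow $\dot z=g^2$ leads from there to $Q$. Thus the singular orbit is
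$$\gamma_0=\big([0,\sqrt c\,]\times\{0\}\big)\cup\{(G(z),z):0\le z\le c\}. \tag{2.3}$$
Here $G=g$ in $B_{12}$, $B_2$ and $B_3$. In $B_{11}$, where $a$ vanishes with $r$, we take $G=\sqrt{c-z}$.

Outside $B_2$ we append a parameter to the phase variables to form a point $p\in\mathbb R^3$. We blow up $p=0$ by
$$\Phi:[0,\infty)\times\mathbb S^2\to\mathbb R^3,\qquad \Phi(\sigma,\theta)=(\sigma\theta_1,\sigma\theta_2,\sigma^2\theta_3).$$
Distances in $[0,\infty)\times\mathbb S^2$ are those of $\mathbb R^4$. Up to the order and signs of the coordinates, the three blow-ups below are those of [2].

**Region $B_2$:** $\beta_2^{-1/2}\le a\le\beta_3^{-1/2}$. The eigenvalue is bounded away from zero. Hence (2.1), with small parameter $r$, is uniformly normally hyperbolic along the graph of $g$.

**Region $B_{11}$:** $a\le r/\beta_1$. We keep $\kappa=1+c\varepsilon_2/\varepsilon_1\in[1,1+c/\beta_1]$ fixed and let $r\to0$. The critical manifold is the parabola $z=c-u^2$, with a fold at $Q$. We take $p=(u,r,c-z)$. In the chart $u=rv$, $z=c-r^2w$, division by $r$ gives
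$$v'=w-(\kappa-\varepsilon_2w)v-v^2,\qquad w'=-v^2. \tag{2.4}$$
Since $\varepsilon_2=(\kappa-1)r^2/c$, the flow on the sphere is (2.4) with $\varepsilon_2=0$ and the same $\kappa$.

**Region $B_{12}$:** $r/\beta_1\le a\le\beta_2^{-1/2}$. The fold approaches $Q$ as $a\to0$. We take $p=(u,a,c-z)$. In the chart $u=av$, $z=c-a^2w$, division by $a$ gives
$$v'=w-(c-a^2w)v-v^2-\rho v,\qquad w'=-\rho v^2,\qquad \rho=r/a=\varepsilon_1/\varepsilon_2.$$
This is slow-fast with parameter $\rho$. The eigenvalue $-\sqrt{z^2+4w}$ is bounded away from zero because $z+a^2w=c$.

**Region $B_3$:** $a\ge\beta_3^{-1/2}$. In the variables $(y/\varepsilon_2,z)=(u/a,z)$, the critical manifold tends to two lines crossing at $O$ as $a\to\infty$. We take $p=(u/a,z,a^{-2})$. In the chart $(u,\xi)$ with $\xi=az$,
$$u'=c-\xi/a-u^2-\xi u-\varepsilon_2u/a,\qquad \xi'=\varepsilon_2u^2.$$
This is slow-fast with parameter $\varepsilon_2$. The eigenvalue $-\sqrt{\xi^2+4(c-z)}$ is bounded away from zero because $z\le\sqrt{\beta_3}\,\xi$.

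To compare distances we need the following properties of $\Phi$.

**Lemma 2.1.** *On $\mathbb R^3\setminus\{0\}$ the map $\Phi$ has a smooth inverse $L=(\sigma,\theta)$. With $m=\max(|p_1|,|p_2|,|p_3|^{1/2})$,*
$$m\le\sigma\le Km,\qquad |\partial_1\theta|+|\partial_2\theta|\le K/\sigma.$$
*On each fixed bounded set, $|\partial_1L|+|\partial_2L|\le K/\sigma$ and $|\partial_3L|\le K/\sigma^2$.*

*Proof.* The number $\sigma(p)$ is the unique positive root of $(p_1^2+p_2^2)\sigma^{-2}+p_3^2\sigma^{-4}=1$. This root is simple, so $L$ is smooth.

Under $p\mapsto(\lambda p_1,\lambda p_2,\lambda^2p_3)$, the functions $\sigma$ and $m$ are homogeneous of degree one, and $\theta$ of degree zero. The derivatives $\partial_1,\partial_2$ lower the degree by one, and $\partial_3$ lowers it by two. The estimates now follow from compactness of $\{\sigma=1\}=\mathbb S^2$, on which $m\le1$. ∎

We define $\bar\gamma=L(p(\gamma))$. In $B_{12}$ and $B_3$ we define $\bar\gamma_0=L(p(\gamma_0))$, with the same value of $a$. For $B_{11}$, $\bar\gamma_0$ is defined in Section 5.

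## 3 Uniform Analysis of All Regions

The next lemma is the core of the proof.

**Lemma 3.1.** *Let $\varepsilon_1>0$ and $0\le\varepsilon_2\le2/5$. The solution of (2.1) starting at $O$ converges to $Q$. The curve $\gamma$ is the graph of a continuous function $u:[0,c]\to[0,\sqrt c\,)$, and*
$$\Big(1-e^{-2z/(r\sqrt c)}\Big)g(z)-\frac r2\ \le\ u(z)\ \le\ (1+\varepsilon_2)\,g(z). \tag{3.1}$$

*Proof.* Follow the solution as long as $z<c$. Since $F(0,z)>0>F(\sqrt c,z)$ for $0\le z<c$, we have $0<u<\sqrt c$ at positive times. Thus $z$ increases, and this part of the orbit is a graph over an interval $[0,z_1)$ with $z_1\le c$. For $0<z<z_1$,
$$\tfrac r3(u^3)_z=F(u,z). \tag{3.2}$$
From (2.2) we obtain
$$F(u,z)=(g-u)(g+u+az)-ru,\qquad 0<-g\,g_z=\frac{g(1+ag)}{2g+az}\le\frac{1+ag}2.$$

*Lower barrier.* Let $E=e^{-2z/(r\sqrt c)}$ and $\phi=(1-E)g-r/2$. Wherever $\phi>0$, we have $\phi\le g\le\sqrt c$ and $r\phi_z\le2Eg/\sqrt c$. Therefore
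$$r\phi^2\phi_z\le2Eg\phi=(Eg+r/2)\,2\phi-r\phi\le F(\phi,z).$$

*Upper barrier.* Let $\psi=(1+\varepsilon_2)g$. Since $(1+\varepsilon_2)^2\le2$ and $ra=\varepsilon_2$,
$$r\psi^2\psi_z=(1+\varepsilon_2)^2\,\psi\,rg\,g_z\ge-\psi(r+\varepsilon_2g)\ge F(\psi,z).$$

*Comparison.* The function $F$ is decreasing in $u\ge0$. Hence $\phi^3-u^3$ and $u^3-\psi^3$ decrease wherever they are positive. Both are negative at $z=0$, so neither can become positive. This proves (3.1) on $[0,z_1)$.

*Convergence.* By the upper bound, the solution could reach $z=c$ only at the equilibrium $Q$, which is impossible in finite time. So it exists for all positive times, stays bounded, and $z\to z_1$. Its limit set is invariant and lies in the line $z=z_1$, so $ru^2=z'=0$ on it. The limit set is therefore the single point $(0,z_1)$. This point must be an equilibrium, which gives $z_1=c$. ∎

We now split the orbit at the height where the exponential in (3.1) equals $\eta$. Put
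$$z_0=\tfrac12\sqrt c\;r\log(1/\eta),\qquad \zeta=(1+a)z,$$
so that $z=z_0$ corresponds to $\zeta=\frac12\sqrt c\,\ell$. We decrease $\delta$ so that $\eta\le1/e$, $r\le c/4$ and $z_0\le c/2$. In particular, $\varepsilon_2\le2/5$ and $\eta\le\ell$.

**Lemma 3.2.** *In all four regions:*

(i) *$|u(z)-G(z)|\le K\eta$ for $z_0\le z\le c$.*

(ii) *In the $(u,\zeta)$-plane, the parts of $\gamma$ and $\gamma_0$ with $z\le z_0$ have Hausdorff distance at most $K\ell$.*

*Consequently $d_H(\gamma,\gamma_0)\le K\ell$ in the $(u,\zeta)$-plane, and hence in the $(u,z)$-plane.*

*Proof.* (i) For $z\ge z_0$, inequality (3.1) gives $|u-g|\le\eta\sqrt c+r/2$. In $B_{11}$ we also have $(G-g)(G+g)=azg$, so $0\le G-g\le ac\le cr/\beta_1$.

(ii) From $c-g^2=z(1+ag)\le K\zeta$ we get $G(z_0)\ge g(z_0)\ge\sqrt c-K\ell$. By (i), also $u(z_0)\ge\sqrt c-K\ell$. Thus both arcs lie in the rectangle $[0,\sqrt c\,]\times[0,K\ell]$ and join $O$ to a point with $u\ge\sqrt c-K\ell$. Being connected, each has Hausdorff distance at most $K\ell$ from the bottom side of the rectangle. ∎

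This settles $B_2$, and the estimate in the plane for the other three regions.

## 4 Analysis in Regions $B_{12}$ and $B_3$

Here the estimates in blown-up space need only Lemmas 2.1 and 3.2. In both regions $p$ stays in a fixed bounded set.

**Theorem 4.1.** *We have $d_H(\bar\gamma,\bar\gamma_0)\le K(\varepsilon_1/\varepsilon_2+\ell)$ in $B_{12}$, and $d_H(\bar\gamma,\bar\gamma_0)\le K\varepsilon_2\log(1/\varepsilon_2)$ in $B_3$.*

*Proof.* In $B_{12}$ we have $p=(u,a,c-z)$ and $\eta\le Kr$. For $z\le z_0$ we have $\sigma\ge\sqrt{c/2}$, so $L$ is uniformly Lipschitz. By Lemma 3.2(ii), the lifted initial arcs have Hausdorff distance at most $K\ell$. For $z\ge z_0$ we use $\sigma\ge a$. By Lemma 3.2(i), the lifts of $(u(z),z)$ and $(G(z),z)$ are at most $K\eta/a\le K\varepsilon_1/\varepsilon_2$ apart.

In $B_3$ we have $p=(u/a,z,a^{-2})$, so $\sigma\ge1/a$. A displacement $(\Delta u,\Delta z)$ therefore changes $L$ by at most $K(|\Delta u|+a|\Delta z|)$. Thus the lift is uniformly Lipschitz in $(u,\zeta)$, and Lemma 3.2 gives the bound $K\ell$. Finally, $\varepsilon_2\le\eta\le K\varepsilon_2$ in $B_3$. ∎

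## 5 Analysis in Region $B_{11}$

In this region $\varepsilon_2\le Kr^2$ and $\eta\le Kr$. It remains to follow the orbit across the sphere. Orbits of (2.4) with $v>0$ satisfy
$$\tfrac13(v^3)_w=v^2+(\kappa-\mu w)v-w, \tag{5.1}$$
with $\mu=\varepsilon_2$ for the actual system and $\mu=0$ on the sphere.

**Lemma 5.1.** (i) *For $\mu=0$, equation (5.1) has a positive solution $H$ on $(0,\infty)$ with $\sqrt w-\kappa\le H(w)\le\sqrt w$. We set $H(0)=0$.*

(ii) *Let $\mu\ge0$. Suppose that $v$ is continuous on $[w_1,W]\subset[0,\infty)$, solves (5.1) in the interior, and satisfies $0\le v\le2\sqrt w$. Then on this interval*
$$|v(w)-H(w)|^3\le8W^{3/2}e^{-2(\sqrt W-\sqrt w)}+K\mu(1+w)^2. \tag{5.2}$$

*Proof.* (i) The set $R=\{v>0,\ v^2\le w\le v^2+\kappa v\}$ is forward invariant for the flow on the sphere. Indeed, on $w=v^2+\kappa v$ we have $v'=0>w'$. On $w=v^2$ we have $(w-v^2)'=(2\kappa-1)v^2>0$. The remaining boundary point is the equilibrium $(0,0)$.

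In $R$, $v$ is bounded away from zero whenever $w$ is, so $w$ decreases to zero along every orbit. Hence the forward orbit of $(\sqrt n,n)$ is the graph of a function $H_n$ on $(0,n]$. Orbits do not cross, so $H_{n+1}\le H_n$. The limit $H$ has its graph in $R$, which gives the stated bounds. It solves (5.1) by dominated convergence in the integrated equation.

(ii) The difference $D=v^3-H^3$ satisfies the linear equation
$$D_w=\Lambda D-3\mu wv,\qquad \Lambda=\frac{3(v+H+\kappa)}{v^2+vH+H^2}\ge\frac3{v+H}\ge\frac1{\sqrt w}.$$
Variation of constants, backwards from $W$, gives
$$|D(w)|\le8W^{3/2}e^{-2(\sqrt W-\sqrt w)}+6\mu\int_w^\infty s^{3/2}e^{-2(\sqrt s-\sqrt w)}\,ds.$$
The integral equals $2\int_0^\infty(\sqrt w+t)^4e^{-2t}\,dt\le K(1+w)^2$. Since $|v-H|^3\le|D|$, the claim follows. ∎

We can now define the singular orbit in blown-up space. Lift $\gamma_0\setminus\{Q\}$ by $(u,z)\mapsto L(u,0,c-z)$. By homogeneity, the lifted parabola has constant $\theta$ and ends at
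$$P_a=(0,\theta(1,0,1)).$$
On the sphere, consider the orbit
$$\gamma_0^c=\{(0,\theta(H(w),1,w)):w>0\}.$$
We have $\theta(H,1,w)=\theta(H/\sqrt w,1/\sqrt w,1)$. By Lemmas 2.1 and 5.1(i), the point with parameter $w$ is therefore within $K/\sqrt w$ of $P_a$. So $\gamma_0^c$ is a heteroclinic orbit from $P_a$ to the point $(0,\theta(0,1,0))$, which represents $Q$. Let $\bar\gamma_0$ be the closure of the union of the lifted curve and $\gamma_0^c$.

**Remark 5.2.** Any orbit on the hemisphere $\theta_2>0$ that emanates from $P_a$ satisfies $w\to\infty$ and $v/\sqrt w\to1$ in backward time. Letting $W\to\infty$ in (5.2) with $\mu=0$ shows that it is $\gamma_0^c$. Hence $\gamma_0^c$ is the orbit that [2] obtains from a center manifold at $P_a$.

**Theorem 5.3.** *In $B_{11}$ we have $d_H(\bar\gamma,\bar\gamma_0)\le K\sqrt r=K\varepsilon_1^{1/4}$.*

*Proof.* The curve $\bar\gamma$ consists of the points $L(u(z),r,c-z)$. We match it with $\bar\gamma_0$ in three ranges.

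*Range $0\le z\le z_0$.* Here $\sigma\ge\sqrt{c/2}$, so $L$ is uniformly Lipschitz. By Lemma 3.2(ii), the initial arcs of $\bar\gamma$ and $\bar\gamma_0$ have Hausdorff distance at most $K(\ell+r)\le K\sqrt r$.

*Range $z_0\le z\le c-r$.* By Lemma 3.2(i), the points $(u(z),r,c-z)$ and $(G(z),0,c-z)$ differ by at most $Kr$, and only in the first two coordinates. On the segment between them $\sigma\ge\sqrt r$. Their lifts are therefore at most $K\sqrt r$ apart.

*Range $c-r\le z\le c$, that is, $0\le w\le1/r$.* By (3.1), $v=u/r$ satisfies $0\le v\le2\sqrt w$ on $[0,W]$, where $W=c/r^2$. Since $r\le c/4$, we have $\sqrt W-\sqrt w\ge\sqrt c/(2r)$ in this range, so the first term in (5.2) is at most $Kr^2$. Using $\mu\le Kr^2$ and $r(1+w)\le2$, we obtain
$$|v-H|^3\le Kr^2(1+w)^2\le K\big(r(1+w)\big)^{3/2}.$$
The point of $\bar\gamma$ is $\big(r\sigma(v,1,w),\theta(v,1,w)\big)$. By Lemma 2.1,
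$$r\sigma(v,1,w)\le Kr\sqrt{1+w}\le K\sqrt r,\qquad |\theta(v,1,w)-\theta(H,1,w)|\le\frac{K|v-H|}{\sqrt{1+w}}\le K\sqrt r.$$
So it is within $K\sqrt r$ of $(0,\theta(H(w),1,w))\in\bar\gamma_0$.

The only unmatched part of $\bar\gamma_0$ consists of $P_a$, the lifted parabola with $c-z<r$, and $\gamma_0^c$ with $w>1/r$. It lies within $K\sqrt r$ of $P_a$, and so does the point of the parabola matched at $z=c-r$. Hence it too lies within $K\sqrt r$ of $\bar\gamma$. ∎

*Proof of Theorem 1.1.* Assertions 1 and 2 were shown in Section 2. The singular orbits of assertion 3 are (2.3), its lifts in $B_{12}$ and $B_3$, and the curve $\bar\gamma_0$ constructed in this section. Assertion 4 follows from Lemmas 3.1 and 3.2 and Theorems 4.1 and 5.3. ∎

## 6 Sharpness of the Estimates

Both lower bounds below come from corners of the singular orbit. The logarithm reflects the familiar width $\varepsilon\log(1/\varepsilon)$ of an initial layer.

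**Proposition 6.1.** *For $\delta$ sufficiently small:*

(i) *In all four regions, $d_H(\gamma,\gamma_0)\ge\ell/K$ in the $(u,\zeta)$-plane.*

(ii) *In $B_{11}$, $d_H(\bar\gamma,\bar\gamma_0)\ge\sqrt{2r}$.*

*Proof.* (i) We bound the distance from the corner $(\sqrt c,0)\in\gamma_0$ to $\gamma$. By (3.2), $ru^2u_z\le c-u^2$. Hence on $\gamma$
$$z\ge r\int_0^u\frac{s^2\,ds}{c-s^2}=r\left(\frac{\sqrt c}2\log\frac{\sqrt c+u}{\sqrt c-u}-u\right).$$
If $\sqrt c-u\le\sqrt\eta$ and $\eta$ is small, this gives $\zeta\ge\sqrt c\,\ell/8$. Otherwise $\sqrt c-u>\sqrt\eta\ge\ell$.

(ii) On $\bar\gamma$ we have $\sigma\theta_2=r$, so $\sigma^2+\theta_2^2\ge2r$. At $P_a\in\bar\gamma_0$ we have $\sigma=\theta_2=0$. ∎

Now fix $a>0$ and let $r\to0$. The parameters $r$, $\varepsilon_1/\varepsilon_2$ and $\varepsilon_2$ are then proportional, and $\ell$ has order $r\log(1/r)$. Since $\Phi$ is Lipschitz on bounded sets, (i) excludes a linear error bound in $B_2$ and in the blown-up spaces of $B_{12}$ and $B_3$. Part (ii) excludes it in $B_{11}$.

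## 7 Summary and Outlook

We have proved the theorem of Baumgartner and Szmolyan from the enclosure (3.1), which holds for every ratio of the two small parameters. The four regions matter only for the choice of singular orbit and of the coordinates in which the error is measured. No invariant manifold theory is needed.

The argument uses that (1.2) is planar and that (3.2) is monotone. It does not construct the smooth slow manifolds that the geometric method of [2] provides. It would be interesting to know whether uniform barriers also exist for larger networks whose fast subsystem obeys a comparison principle.
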